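\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\textbf{Remark}}
\numberwithin{equation}{thm}
\newcommand{\newpara}{\noindent\refstepcounter{thm}{\bf(\thethm)\;}}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bH}{\mathbb H}
\newcommand{\HH}{\mathbf H}
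\newcommand{\one}{\mathbf 1}
\newcommand{\fm}{\mathfrak m}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title{\textbf{Chow Groups of Singular Quadrics in Characteristic Two}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be an anisotropic projective quadric over a field of characteristic 2, possibly without any smooth point. We prove that the Chow group of codimension $p$ of $X$ is torsion free as soon as $\dim X$ exceeds a bound depending only on $p$. Thus Karpenko's stabilization conjecture extends to singular quadrics. The bound must grow at least exponentially: an anisotropic quasi-Pfister form of dimension $4^p$ has torsion cycles in codimension at most $p$. We also show that an anisotropic quasilinear quadric of norm degree $2^r$ has torsion in all but at most $r$ of its Chow groups.
\end{abstract}

\medskip

\noindent {\bf MSC classification 2020:} 11E04, 14C15, 14C25, 14F42

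\section{Introduction}

Let $\vp$ be a quadratic form over a field $k$ and let $X$ be its projective quadric. The Chow group $\CH^p(X)$ of codimension $p$ cycles contains the class $h^p$ of a linear section, and it is called \emph{elementary} if this class generates it. For an anisotropic form, the main obstruction is torsion, which reflects the arithmetic of $\vp$.

For smooth quadrics, Karpenko conjectured that $\CH^p(X)$ is elementary whenever $\dim\vp$ is large with respect to $p$, and he proposed the bound $\dim\vp>4p$ (\cite{Kar91}, \cite{Kar95}). In characteristic different from 2 he proved the qualitative statement for $p\le 4$ (\cite{Kar90}, \cite{Kar95}). Hu, Laghribi and Sun obtained the following results for smooth quadrics in characteristic 2:

\begin{enumerate}
\item (\cite[Thm.\;5.3]{HLS}) The group $\CH^2(X)_{\tors}$ has order at most 2, and it vanishes if $\dim\vp>8$.
\item (\cite[Thms.\;7.3 and 7.11]{HLS}) The group $\CH^3(X)_{\tors}$ has order at most 2, and it vanishes if $\dim\vp>12$.
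\end{enumerate}

In characteristic 2, however, an anisotropic quadric need not be smooth. Over an algebraic closure it can become a cone over a conic, however large its dimension is. If $\vp=\sum a_ix_i^2$ is quasilinear, it becomes a double hyperplane. Totaro determined the group of zero-cycles of such quadrics (\cite[Lemma\;4.1]{Tot08}), and Scully and Zhu studied rationality of cycles modulo 2 in the generically smooth case (\cite{SZ25}). We know of no earlier general result on the torsion in a fixed codimension.

\medskip

In this paper we prove stabilization for all quadrics in characteristic 2. A form is called \emph{nondefective} if it is anisotropic on the radical of its polar form. All anisotropic forms have this property.

\begin{thm}\label{1p1}
Let $\vp$ be a nondefective quadratic form over a field of characteristic $2$. If $\dim\vp\ge 2^{2^{2p+6}}$, then $\CH^p(X)=\Z\cdot h^p$.
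\end{thm}

Theorem\;\ref{6p1} gives a more precise condition. We also obtain that for every smooth $k$-variety $Y$, all classes in $\CH^p(Y_{k(X)})$ are defined over $k$ (Corollary\;\ref{6p2}). This is an integral analogue, for singular quadrics and in a smaller range, of Vishik's theorem on rationality of cycles (\cite{Vis07}).

No linear or even polynomial bound is possible in Theorem\;\ref{1p1}.

\begin{thm}\label{1p2}
Let $\vp$ be an anisotropic quasilinear form of dimension $n\ge3$ and norm degree $2^r$.
\begin{enumerate}
\item One has $\CH^j(X)_{\tors}\neq0$ for all but at most $r-2$ of the integers $j$ with $1\le j\le n-3$.
\item If $\vp$ is a quasi-Pfister form of dimension $4^p$, then $\CH^j(X)_{\tors}\neq 0$ for some $j\le p$.
\end{enumerate}
\end{thm}

In particular, the bounds 8 and 12 above fail for singular quadrics. We have not been able to close the gap between the lower bound $4^p$ and the doubly exponential upper bound (see Remark\;\ref{7p4}).

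\medskip

The proof of Theorem\;\ref{1p1} computes, in low weights, the motivic cohomology of the smooth variety $\{\vp\ne0\}$. Its main tool is a descent statement (Proposition\;\ref{4p2}). This rests on Voevodsky's idea that a quadric of dimension $2^i-1$ provides a null homotopy for the Milnor operation $Q_i$ (\cite[\S\,3]{Voe03b}; see also \cite{OVV07}). We combine it with the vanishing of long products of Milnor operations on classes of small degree, in the spirit of Bousfield's theorem on $K(n)$-equivalences of spaces (\cite{Bou99}). The operations are available in characteristic 2 thanks to Annala and Elmanto (\cite{AE25}), who extended work of Primozic (\cite{Pri20}).

If the polar form has large rank, descent reduces the problem to forms containing a hyperbolic plane. This short argument also covers smooth quadrics, for which we claim neither priority nor a good bound. The main difficulty lies with quasilinear forms, which never acquire a hyperbolic plane. For them we first adjoin a generic coefficient $t$, and then remove it by descent along auxiliary quadrics over whose function fields $\vp$ represents $t$. These auxiliary quadrics are nowhere smooth, but they can be chosen so that all their products are regular.

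Theorem\;\ref{1p2} is proved independently, using Hilbert series.

\

\noindent{\bf Notation.} From now on $k$ is a field of characteristic 2. We write $\Omega_Y$ for the sheaf of differentials of a scheme $Y$ over $\F_2$. If $Y$ is equidimensional and of finite type over $k$, then $\CH^p(Y)$ means $\CH_{\dim Y-p}(Y)$. Smooth schemes are separated and of finite type.

\section{Preliminaries on singular quadrics}

\newpara\label{2p1} We refer to \cite{EKM08} and \cite{HL04} for quadratic forms in characteristic 2. Let $\vp$ be a quadratic form on a $k$-vector space $V$, and let $R\subseteq V$ be the radical of its polar form. The \emph{polar rank} $\rk\vp:=\dim V/R$ does not change under field extensions. The restriction $\vp|_R$ has the shape $\langle a_1,\dots,a_s\rangle=\sum a_ix_i^2$. The form $\vp$ is \emph{quasilinear} if $R=V$.

Let $\delta(\vp)$ be the dimension of the $k$-subspace of $\Omega_k$ spanned by $da_1,\dots,da_s$. Equivalently, $[k^2(a_1,\dots,a_s):k^2]=2^{\delta(\vp)}$. We put
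\[
w(\vp):=\max\{\rk\vp,\ \delta(\vp)\}.
\]
If $\vp$ is nondefective, the $a_i$ are linearly independent over $k^2$, so $s\le 2^{\delta(\vp)}$ and
\begin{equation}\label{2p1p1}
\dim\vp\le w(\vp)+2^{w(\vp)}.
\end{equation}

\begin{lemma}\label{2p2}
Let $z$ be a point of codimension $c$ on a smooth $k$-scheme $P$. Then $\delta(\vp_{k(z)})\ge\delta(\vp)-c$, and hence $w(\vp_{k(z)})\ge w(\vp)-c$.
\end{lemma}
\begin{proof}
By smoothness, $\Omega_k\otimes k(z)$ embeds in $\Omega_P\otimes k(z)$. The kernel of the map $\Omega_P\otimes k(z)\to\Omega_{k(z)}$ is the image of $\fm_z/\fm_z^2$, so it has dimension at most $c$.
\end{proof}

\newpara\label{2p3} Suppose $\vp\ne0$. We denote by $X_\vp\subseteq\PP(V)$ the projective quadric, by $C_\vp\subseteq\A(V)$ the affine cone $\{\vp=0\}$, and by
\[
W_\vp:=\A(V)\setminus C_\vp
\]
its complement. The punctured cone is a $\Gm$-torsor over $X_\vp$. Hence
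\begin{equation}\label{2p3p1}
\CH^p(C_\vp)\cong\CH^p(X_\vp)/h\cdot\CH^{p-1}(X_\vp)\qquad(1\le p\le\dim X_\vp),
\end{equation}
where $h$ acts as the first Chern class of $\mathscr O(1)$.

\begin{lemma}\label{2p4}
Let $p\ge1$.
\begin{enumerate}
\item If $\vp|_R\ne0$, then $2\,\CH^p(X_\vp)\subseteq\Z\cdot h^p$ and $2\,\CH^p(C_\vp)=0$.
\item If $w(\vp)>2p+2$, then $\CH^p(C_\vp)$ is killed by a power of $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $e\in R$ with $\vp(e)\neq0$. The projections $X_\vp\to\PP(V/ke)$ and $C_\vp\to\A(V/ke)$ are finite flat homeomorphisms of degree 2. For such a morphism $\pi$ one has $\pi^*\pi_*=2$ on cycles.

(2) By (1) we may assume $\vp|_R=0$, so that $\rk\vp>2p+2$. Over an extension of 2-power degree, $C_\vp$ is the product of an affine space and the cone over a split smooth quadric of dimension $>2p$. There $\CH^p(C_\vp)$ vanishes by \eqref{2p3p1}. A transfer argument concludes the proof.
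\end{proof}

If $\vp$ is anisotropic, all cycles on $X_\vp$ have even degree by Springer's theorem, and $h^p$ has degree 2. If moreover $R\neq0$, the lemma therefore gives
\begin{equation}\label{2p4p1}
\CH^p(X_\vp)=\Z\cdot h^p\oplus\CH^p(X_\vp)_{\tors},\qquad 2\,\CH^p(X_\vp)_{\tors}=0 .
\end{equation}

\section{Some motivic cohomology}

\newpara\label{3p1} By a \emph{regular scheme} we mean a regular separated scheme of finite type over some field of characteristic 2. Since $\F_2$ is perfect, such a scheme is a cofiltered limit of smooth $\F_2$-schemes with affine transition maps. Its motivic cohomology
\[
H^{a,b}(Y):=H^a(Y,\Z/2(b))=\CH^b(Y,2b-a;\Z/2)
\]
is the corresponding colimit. It satisfies homotopy invariance and purity, and it vanishes if $b<0$ or $a>2b$. We write $\HH$ for the representing ring spectrum in the stable motivic category $\SH(\F_2)$, and also for its pullback to any other base. We use the six operations and the continuity of $\SH$ as in \cite{CD19}.

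For a morphism $g:Y'\to Y$ of regular schemes, the relative groups $H^{a,b}(g)$ fit into an exact sequence
\[
H^{a-1,b}(Y)\to H^{a-1,b}(Y')\to H^{a,b}(g)\to H^{a,b}(Y)\to H^{a,b}(Y').
\]
They vanish if $b<0$ or $a>2b+1$. We call $g$ \emph{$b$-acyclic} if $H^{*,j}(g)=0$ for all $j\le b$. This condition is empty for $b<0$.

\begin{lemma}\label{3p2}
Let $Z$ be a regular scheme and $g$ a morphism of smooth $Z$-schemes, with fibers $g_z$. Suppose that $H^{*,b-c}(g_z)=0$ for every $c\ge1$ and every point $z\in Z$ of codimension $c$. Then
\[
H^{*,b}(g)\cong\bigoplus_\eta H^{*,b}(g_\eta),
\]
where $\eta$ runs over the generic points of $Z$.
\end{lemma}
\begin{proof}
Filter by the codimension of supports in $Z$. In the resulting spectral sequence, a point $z$ of codimension $c$ contributes the cohomology of $g$ over $\Spec\mathscr O_{Z,z}$ with supports in the closed fiber. The purity isomorphisms for the source and the target of $g$ are compatible, since both use the Thom class of $z$ in $\Spec\mathscr O_{Z,z}$. So this contribution is $H^{*-2c,b-c}(g_z)$, and only the generic points remain.
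\end{proof}

We need the following properties of the Milnor operations. They are deduced from characteristic 0 in the appendix.

\begin{prop}\label{3p3}
There are morphisms $Q_i:\HH\to\Sigma^{2^{i+1}-1,\,2^i-1}\HH$ in $\SH(\F_2)$, for $i\ge1$, with the following properties.
\begin{enumerate}
\item If $\mu$ is the multiplication of $\HH$, then $Q_i\circ\mu=\mu\circ(Q_i\wedge1+1\wedge Q_i)$.
\item If $U$ is the complement of any quadric in $\PP^N_k$, there is a class $u\in H^{1,1}(U)$ such that $Q_i(u)=h^{2^i}$ for all $i$.
\item Let $\mathscr Y$ be a pointed motivic space over $\F_2$, let $b\ge0$ and $a\le2b+1$. Then $Q_{2b+3}\cdots Q_2Q_1$ vanishes on $\widetilde H^{a,b}(\mathscr Y)$.
\end{enumerate}
\end{prop}

\section{Descent along regular quadrics}

In this section we work in $\SH(k)$, with unit $\one$. For an object $T$ we put $H^{a,b}(T)=[T,\Sigma^{a,b}\HH]$. If $f:Z\to\Spec k$ is projective, we define $F_Z$ and $\ve$ by the exact triangle
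\[
F_Z\overset{\ve}{\lra}\one\lra f_*\one .
\]
We also write $\ve$ for the class $\ve^*(1)\in H^{0,0}(F_Z)$.

The next lemma is a variant of Voevodsky's null homotopy which needs no smoothness.

\begin{lemma}\label{4p1}
Let $i\ge1$ and let $Z$ be any quadric in $P=\PP^{2^i}_k$. There is a class $\rho\in H^{1-2^{i+1},\,1-2^i}(F_Z)$ such that $Q_i(\rho)=\ve$ and $Q_j(\rho)=0$ for $j\ne i$.
\end{lemma}
\begin{proof}
Put $N=2^i$ and $U=P\setminus Z$. Let $DP$ and $DU$ be the Thom spectra of the negative tangent bundles of $P$ and $U$. Pushing forward the localization triangle of $Z\subseteq P$ gives an exact triangle
\[
DU\lra DP\lra f_*\one .
\]
The map $\one\to f_*\one$ factors through the unit $\eta:\one\to DP$. So there is a morphism $\alpha:F_Z\to DU$ whose composite with $DU\to DP$ is $\eta\circ\ve$.

Let $\vartheta\in H^{-2N,-N}(DP)$ be the Thom class. We have $Q_j(\vartheta)=0$, because $H^{2e+1,e}(P)=0$ for all $e$. For $e\ne N$, the class $\eta^*(h^e\vartheta)$ lies in $H^{2(e-N),e-N}(k)=0$. A rational point of $P$ gives a retraction of $\eta$, and $H^{0,0}(DP)$ is generated by $h^N\vartheta$. Hence $\eta^*(h^N\vartheta)=1$.

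Now put $\rho=\alpha^*(u\vartheta)$, with $u$ as in Proposition\;\ref{3p3} (2). Then
\[
Q_j(\rho)=\alpha^*(h^{2^j}\vartheta)=\ve^*\eta^*(h^{2^j}\vartheta),
\]
which is $\ve$ for $j=i$ and zero otherwise.
\end{proof}

\begin{prop}\label{4p2}
Let $b\ge0$ and $m=2b+3$. Let $Z_i\subseteq\PP^{2^i}_k$, $1\le i\le m$, be quadrics such that $Z_I:=\prod_{i\in I}Z_i$ is regular for every $I\subseteq\{1,\dots,m\}$. Let $g:Y'\to Y$ be a $(b-1)$-acyclic morphism of smooth $k$-schemes.

If $H^{*,b}(g\times Z_I)=0$ for every nonempty $I$, then $g$ is $b$-acyclic.
\end{prop}
\begin{proof}
Let $T\in\SH(k)$ be the cofiber of $\Sigma^\infty_+g$, so that $H^{*,*}(T)=H^{*,*}(g)$. Let $x\in H^{a,b}(T)$. We must show $x=0$, and we may assume $a\le2b+1$.

Put $F=F_{Z_1}\wedge\dots\wedge F_{Z_m}$, and let $f_I$ be the structure morphism of $Z_I$. By proper base change and the projection formula, $\HH\wedge F$ is the total fiber of the cube $I\mapsto f_{I*}\HH$. Moreover,
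\[
[T,\Sigma^{*,b}f_{I*}\HH]=H^{*,b}(g\times Z_I),
\]
and this is zero for $I\neq\emptyset$. So $x$ lifts along $\ve\wedge\dots\wedge\ve:F\to\one$ to a morphism
\[
y_0:T\lra\Sigma^{a,b}\HH\wedge F .
\]
The $Q_i$ act on such morphisms through $\HH$. Put $y_i=Q_i\cdots Q_1(y_0)$.

We claim that $y_m=0$. The morphisms $Y'\times Z_I\to Y\times Z_I$ form an $(m+1)$-dimensional cube of regular schemes. By spreading out, this cube is a limit of cubes of smooth $\F_2$-schemes. Their total cofibers are pointed motivic spaces $\mathscr Y_\lambda$ over $\F_2$. By continuity,
\[
[T,\Sigma^{*,*}\HH\wedge F]=\varinjlim_\lambda\widetilde H^{*,*}(\mathscr Y_\lambda),
\]
compatibly with the $Q_i$. The claim follows from Proposition\;\ref{3p3} (3).

For $y:T\to\Sigma^{*,*}\HH\wedge F$ and $\xi\in H^{*,*}(F)$, define
\[
\langle y,\xi\rangle:=\mu\circ(1\wedge\xi)\circ y\in H^{*,*}(T).
\]
By Proposition\;\ref{3p3} (1) we have $Q_i\langle y,\xi\rangle=\langle Q_iy,\xi\rangle+\langle y,Q_i\xi\rangle$. Let $\rho_i$ be the class given by Lemma\;\ref{4p1} for $Z_i$, and put
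\[
\xi_i=\rho_1\wedge\dots\wedge\rho_i\wedge\ve\wedge\dots\wedge\ve\in H^{*,*}(F)\qquad(0\le i\le m).
\]
Then $\langle y_0,\xi_0\rangle=x$ and $Q_i(\xi_i)=\xi_{i-1}$. Therefore
\[
\langle y_{i-1},\xi_{i-1}\rangle+\langle y_i,\xi_i\rangle=Q_i\langle y_{i-1},\xi_i\rangle .
\]
The class $\langle y_{i-1},\xi_i\rangle$ has weight $b+1-2^i\le b-1$, so it vanishes by hypothesis. It follows that $x=\langle y_m,\xi_m\rangle=0$.
\end{proof}

\section{Complements of affine quadrics}

We say that a nonzero quadratic form $\vp$ is \emph{$b$-acyclic} if the morphism $\vp:W_\vp\to\Gm$ is $b$-acyclic. Forms in this section are allowed to be defective.

\begin{lemma}\label{5p1}
Suppose that $\vp$ is $(b-1)$-acyclic. Let $e\in\{1,2\}$, let $f=\vp(v)+tx^e$, regarded as a function of $(v,x,t)\in\A(V)\times\A^2$, and let $W_f=\{f\ne0\}$. Then $f:W_f\to\Gm$ is $b$-acyclic.

In particular $\vp\bot\bH$ is $b$-acyclic, where $\bH$ is the hyperbolic plane.
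\end{lemma}
\begin{proof}
The divisor $D=\{x=0\}$ of $W_f$ is $W_\vp\times\A^1$. The coordinates $(v,x,f)$ identify $W_f\setminus D$ with $\A(V)\times\Gm\times\Gm$. So the boundary map of the Gysin sequence is
\[
H^{a,j}(\Gm)\oplus\{x\}\cdot H^{a-1,j-1}(\Gm)\lra H^{a-1,j-1}(W_\vp),\qquad\alpha+\{x\}\beta\longmapsto\vp^*\beta .
\]
For $j\le b$ and all $a$, this map is surjective with kernel $H^{a,j}(\Gm)$. Hence $f^*:H^{a,j}(\Gm)\to H^{a,j}(W_f)$ is bijective. The last assertion is the case $e=1$.
\end{proof}

\begin{thm}\label{5p2}
Let $b\ge0$. Every quadratic form $\vp$ with $w(\vp)\ge2^{2b+4}$ is $b$-acyclic.
\end{thm}
\begin{proof}
Put $m=2b+3$ and $M=2^{m+1}=2^{2b+4}$. We argue by induction on $b$, for all fields at once. Since $M-(3b+3)\ge2^{2b+2}$, the induction hypothesis gives
\begin{equation}\label{5p2p1}
\text{every form $\psi$ with $w(\psi)\ge M-(3b+3)$ is $(b-1)$-acyclic.}
\end{equation}
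For $b=0$ this statement is trivially true. In particular, $\vp$ is $(b-1)$-acyclic.

\medskip

\noindent{\bf Case 1.} $\rk\vp\ge M$.

In a complement of $R$ in $V$, choose subspaces of dimension $2^i+1$, $1\le i\le m$, on which $\vp$ defines smooth quadrics $Z_i$. Let $L$ be the residue field of any point of $Z_I$, where $I\neq\emptyset$. Then $\vp_L$ has an isotropic vector outside $R_L$. So $\vp_L\cong\psi\bot\bH$ with $\rk\psi\ge M-2$. By \eqref{5p2p1} and Lemma\;\ref{5p1}, the form $\vp_L$ is $b$-acyclic. Lemma\;\ref{3p2} shows that the hypothesis of Proposition\;\ref{4p2} holds for $\vp:W_\vp\to\Gm$. Hence $\vp$ is $b$-acyclic.

\medskip

\noindent{\bf Case 2.} $\delta(\vp)\ge M$.

Let $K=k(t)$ be a rational function field and let $\vp'=\vp_K\bot\langle t\rangle$.

\medskip

\emph{Step 1. The form $\vp'$ is $b$-acyclic.}

By Lemma\;\ref{5p1} with $e=2$, the morphism $(f,t):W_f\to\Gm\times\A^1$ of smooth $\A^1$-schemes is $b$-acyclic. Its fiber over a point $z$ is the morphism attached to the form $\vp_{k(z)}\bot\langle t(z)\rangle$. All these fibers are $(b-1)$-acyclic, by Lemma\;\ref{2p2} and \eqref{5p2p1}. By Lemma\;\ref{3p2}, the generic fiber is $b$-acyclic.

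\medskip

\emph{Step 2. Construction of the auxiliary quadrics.}

Choose $M$ values of $\vp|_R$ whose differentials are linearly independent in $\Omega_k$. Together with $dt$, these differentials remain independent in $\Omega_K$. Since $\sum_{i=1}^m2^i<M$, we can select among these values disjoint sets $S_1,\dots,S_m$ with $|S_i|=2^i$. Let $Z_i\subseteq\PP_K^{2^i}$ be the quadric
\[
f_i:=tx_0^2+\sum_{a\in S_i}ax_a^2=0 .
\]
Let $z$ be a point of $Z_I\subseteq P_I:=\prod_{i\in I}\PP_K^{2^i}$. In standard affine coordinates around $z$,
\[
df_i=x_0^2\,dt+\sum_{a\in S_i}x_a^2\,da\ \in\ \Omega_K\otimes K(z)\subseteq\Omega_{P_I}\otimes K(z),
\]
where the coordinates are those of the $i$-th factor. For each $i\in I$, some $x_a$ with $a\in S_i$ is nonzero at $z$, since otherwise $x_0$ would vanish as well. The sets $S_i$ are disjoint, so the $df_i$ are linearly independent. Hence the $f_i$ are independent in $\fm_z/\fm_z^2$, where $\fm_z$ is the maximal ideal of $\mathscr O_{P_I,z}$. This proves that $Z_I$ is regular, of codimension $|I|$ in $P_I$.

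\medskip

\emph{Step 3. The inclusion $g:W_{\vp_K}\to W_{\vp'}$ is $b$-acyclic.}

This is a morphism over $\Gm$, so it is $(b-1)$-acyclic by \eqref{5p2p1}. Let $I\ne\emptyset$, let $z\in Z_I$ have codimension $c$, and put $L=K(z)$.

Suppose $1\le c\le b$. Then $z$ has codimension at most $b+m=3b+3$ in $P_I$. By Lemma\;\ref{2p2} and \eqref{5p2p1}, both $\vp_L$ and $\vp'_L$ are $(b-1)$-acyclic. So $H^{*,b-c}(g_L)=0$. For $c>b$ this group vanishes trivially.

Suppose $c=0$, and pick $i\in I$. The point $z$ lies over a generic point of $Z_i$, where $x_0\neq0$. The equation $f_i=0$ shows that $t=\vp(v_0)$ for some $v_0\in R_L$. Thus
\[
\vp'(v,x)=\vp(v)+x^2\vp(v_0)=\vp(v+xv_0).
\]
So $(v,x)\mapsto(v+xv_0,x)$ identifies $g_L$ with the zero section of $W_{\vp_L}\times\A^1$, and $H^{*,*}(g_L)=0$.

By Lemma\;\ref{3p2} we get $H^{*,b}(g\times Z_I)=0$. Proposition\;\ref{4p2}, applied over $K$, now shows that $g$ is $b$-acyclic.

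\medskip

By Steps 1 and 3, the form $\vp_K$ is $b$-acyclic. Finally, consider the constant family $W_\vp\times\A^1\to\Gm\times\A^1$. Its closed fibers are $(b-1)$-acyclic by Lemma\;\ref{2p2} and \eqref{5p2p1}. By Lemma\;\ref{3p2} and homotopy invariance, $\vp$ is $b$-acyclic.
\end{proof}

\section{Cycles of small codimension on projective quadrics}

\begin{thm}\label{6p1}
If $w(\vp)\ge2^{2p+6}$, then $\CH^j(X_\vp)=\Z\cdot h^j$ for all $j\le p$.
\end{thm}
\begin{proof}
A product of two linear forms has $w\le2$. So $X_\vp$ is integral, which settles the case $j=0$.

Let $1\le j\le p$. The localization sequence of higher Chow groups for $C_\vp\subseteq\A(V)$ gives a surjection
\[
H^{2j+1,j+1}(W_\vp)\lra\CH^j(C_\vp)/2 .
\]
By Theorem\;\ref{5p2}, the form $\vp$ is $(p+1)$-acyclic. So the source is
\[
H^{2j+1,j+1}(\Gm)=H^{2j+1,j+1}(k)\oplus H^{2j,j}(k)=0 .
\]
Thus $\CH^j(C_\vp)$ is 2-divisible, and it vanishes by Lemma\;\ref{2p4} (2). The theorem follows from \eqref{2p3p1} by induction on $j$.
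\end{proof}

\begin{proof}[Proof of Theorem\;\ref{1p1}]
Put $M=2^{2p+6}$. If $w(\vp)\le M-1$, then \eqref{2p1p1} gives $\dim\vp\le M-1+2^{M-1}<2^M$. So $w(\vp)\ge M$, and Theorem\;\ref{6p1} applies.
\end{proof}

\begin{coro}\label{6p2}
Suppose $w(\vp)\ge2^{2p+6}$, put $X=X_\vp$, and let $Y$ be a smooth $k$-variety. Then $\CH^p(Y\times X)$ is generated by the classes $\alpha\times h^j$ with $\alpha\in\CH^{p-j}(Y)$. In particular, the map
\[
\CH^p(Y)\lra\CH^p(Y_{k(X)})
\]
is surjective.
\end{coro}
\begin{proof}
Let $\Gamma\subseteq Y\times X$ be a subvariety of codimension $p$. Its generic point lies over a point $y\in Y$ of some codimension $c\le p$. By Lemma\;\ref{2p2},
\[
w(\vp_{k(y)})\ge2^{2p+6}-c\ge2^{2(p-c)+6}.
\]
So the fiber of $\Gamma$ over $y$ has class $e\,h^{p-c}$ for some $e\in\Z$. By localization, $[\Gamma]-e\,[\overline{\{y\}}]\times h^{p-c}$ is a combination of subvarieties lying over points of codimension $>c$. Descending induction on $c$ proves the first assertion.

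The restriction $\CH^p(Y\times X)\to\CH^p(Y_{k(X)})$ is surjective and kills the generators with $j>0$. This gives the second assertion.
\end{proof}

\begin{remark}\label{6p3}
For regular quadrics, smooth or not, the bound is simply exponential. Indeed, on $\PP(R)$ the vanishing of $\vp$ and of its absolute differential amounts to $\delta(\vp)+1$ equations, and $X_\vp$ is not regular at a common zero. So regularity forces $\dim R\le\delta(\vp)+1$, and hence $\dim\vp\le2w(\vp)+1$. In this case Theorem\;\ref{6p1} applies as soon as $\dim\vp\ge2^{2p+7}$.
\end{remark}

\section{Torsion cycles on quasilinear quadrics}

In this section we prove Theorem\;\ref{1p2}. We denote by $G_0$ the Grothendieck group of coherent sheaves, and by $F^j$ its filtration by codimension of support. Recall that $\CH^j$ surjects onto $F^j/F^{j+1}$ (\cite[\S\,15.1]{Ful}).

\medskip

\newpara\label{7p1} Let $\vp$ be a nondefective form of dimension $n\ge3$, and let $A$ be the coordinate ring of $C_\vp$. For a finitely generated graded $A$-module $M$ with Hilbert series $P_M(s)$, the product $(1-s)^{n-1}P_M(s)$ is a Laurent polynomial with integer coefficients. So
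\[
\theta(M):=2^{n-1}P_M(-1)
\]
is an integer. It is divisible by $2^{n-1}$ if $M$ has finite length. We obtain a homomorphism
\[
\theta:G_0(X_\vp)\lra\Z/2^{n-1}.
\]
Twisting by $\mathscr O(1)$ changes the sign of $\theta$. A linear section of codimension $j$ has Hilbert series $(1+s)/(1-s)^{n-1-j}$, so $\theta$ vanishes on its class.

Suppose now that $\vp$ is anisotropic and quasilinear. After scaling we may write $\vp=\langle a_1,\dots,a_n\rangle$ with $a_1=1$. Put $k'=k(\sqrt{a_1},\dots,\sqrt{a_n})$. The degree $[k':k]=2^r$ is the \emph{norm degree} of $\vp$ (\cite[\S\,8]{HL04}). The linear form $\xi=\sum\sqrt{a_i}\,x_i$ satisfies $\xi^2=\vp$. Hence
\[
S:=k'[x_1,\dots,x_n]/(\xi)
\]
is a finitely generated graded $A$-module. It is a polynomial ring in $n-1$ variables over $k'$, so $\theta(S)=2^r$.

\medskip

The following count is modeled on Karpenko's for smooth quadrics (\cite[\S\,3]{Kar90}). The invariant $\theta$ takes the place of the Clifford algebra.

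\begin{thm}\label{7p2}
Let $\vp$ be an anisotropic quasilinear form of dimension $n\ge3$ and norm degree $2^r$. Then $\CH^j(X_\vp)_{\tors}\ne0$ for at least $n-1-r$ integers $j$ with $1\le j\le n-3$.
\end{thm}
\begin{proof}
The cyclic group $\theta(F^0)$ contains $\theta(S)=2^r$, so its order is at least $2^{n-1-r}$. Since $X_\vp$ is integral and $\theta(A)=0$, we have $\theta(F^1)=\theta(F^0)$. On a closed point of degree $e$, the value of $\theta$ is $2^{n-2}e$. As $e$ is even, $\theta(F^{n-2})=0$.

For $1\le j\le n-3$, the cyclic group $\theta(F^j)/\theta(F^{j+1})$ is a quotient of $\CH^j(X_\vp)/\Z h^j$. By \eqref{2p4p1} it has order at most 2, and it is trivial unless $\CH^j(X_\vp)_{\tors}\ne0$. Comparing orders gives the result.
\end{proof}

For a quasi-Pfister form we can do better by looking at a singular point.

\begin{thm}\label{7p3}
Let $p\ge1$, let $b_1,c_1,\dots,b_p,c_p\in k$ be $2$-independent, and let
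\[
\pi=\bigotimes_{i=1}^p\langle1,b_i\rangle\otimes\langle1,c_i\rangle
\]
be the corresponding anisotropic quasi-Pfister form of dimension $4^p$. Then $\CH^j(X_\pi)_{\tors}\ne0$ for some $j\le p$.
\end{thm}
\begin{proof}
Suppose not. By \eqref{2p4p1} and \eqref{2p3p1}, we have $\CH^j(C_\pi)=0$ for $1\le j\le p$. With the notation of \eqref{7p1}, and forgetting the gradings, we get
\begin{equation}\label{7p3p1}
[S]\in\Z\cdot[A]+F^{p+1}G_0(A).
\end{equation}

\emph{Step 1. Restriction to an affine subspace.}

Put $\beta_i=\sqrt{b_i}$ and $\gamma_i=\sqrt{c_i}$. The space of $\pi$ is $k'$, and $\xi$ is its generic element. Let $\Lambda$ be the affine subspace with coordinates $x_0,x_1,y_1,\dots,x_p,y_p$ on which
\[
\xi=x_0+\sum_{i=1}^p(x_i\beta_i+y_i\gamma_i+\beta_i\gamma_i).
\]
Define
\[
z=x_0+\sum_{i=1}^p x_iy_i,\quad e_i=\beta_i+y_i,\quad e_i'=\gamma_i+x_i,\quad f_i=e_i^2,\quad f_i'=e_i'^{\,2}.
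\]
Then $z,f_i,f_i'$ belong to $k[\Lambda]$, and on $\Lambda$ we have
\[
\xi=z+\sum e_ie_i',\qquad\pi=z^2+\sum f_if_i'.
\]
Put $B=k[\Lambda]/(\pi)$ and $S_B=k'[\Lambda]/(\xi)$. Cutting successively by the affine hyperplanes that define $\Lambda$ gives a Gysin map $G_0(A)\to G_0(B)$, which preserves the filtration by codimension. Since $\pi$ and $\xi$ do not vanish identically on $\Lambda$, it sends $[A]$ to $[B]$ and $[S]$ to $[S_B]$.

\medskip

\emph{Step 2. Passage to a tangent cone.}

The ring $k[\Lambda]$ is finite and free over its polynomial subring $k[z,f,f']$. Hence $B$ is flat over
\[
B_0:=k[z,f,f']\big/\bigl(z^2+\textstyle\sum f_if_i'\bigr).
\]
We grade $B_0$ by giving degree 1 to $z,f_i,f'_i$. The ring $k'[\Lambda]$ is obtained from $k[\Lambda]$ by adjoining the square roots $e_i,e_i'$ of $f_i,f_i'$. Therefore
\[
S_B=S_0\otimes_{B_0}B,\qquad\text{where }S_0:=k[z,e,e']\big/\bigl(z+\textstyle\sum e_ie_i'\bigr)=k[e,e'].
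\]
We make $S_0$ a graded $B_0$-module by placing the monomials of degree $d$ in $e,e'$ in degree $\lfloor d/2\rfloor$.

The ideal $\fm=(z,f,f')B$ is maximal, with residue field isomorphic to $k'$. By flatness, $\gr_\fm B$ is the ring $B_1:=B_0\otimes_kk'$. Likewise, the grading of $S_0$ induces an $\fm$-stable filtration on $S_B$ whose associated graded module is $S_1:=S_0\otimes_kk'$. Specialization to the tangent cone is the homomorphism $G_0(B)\to G_0(B_1)$ given by $[M]\mapsto[\gr M]$, for any $\fm$-stable filtration on $M$. It does not increase the dimension of supports. So \eqref{7p3p1} implies
\begin{equation}\label{7p3p2}
[S_1]\in\Z\cdot[B_1]+F^{p+1}G_0(B_1).
\end{equation}

\emph{Step 3. A contradiction.}

The scheme $X_1=\operatorname{Proj}B_1$ is a split smooth quadric of dimension $2p-1$ over $k'$. Its Chow groups, and hence $G_0(X_1)$, are generated by the linear sections and by linear subspaces $l_0,\dots,l_{p-1}$, with $h\cdot l_i=l_{i-1}$. Let $C^\circ$ be the punctured cone over $X_1$. Then $\CH^j(C^\circ)=0$ for $j>p$, so $F^{p+1}G_0(C^\circ)=0$. Moreover,
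\[
G_0(C^\circ)=G_0(X_1)/(1-[\mathscr O(-1)])\,G_0(X_1).
\]
Consider $\theta:G_0(X_1)\to\Z/2^{2p}$, computed over $k'$. We have $\theta(l_i)=2^{2p-1-i}$, so all values of $\theta$ are divisible by $2^p$. Multiplication by $1-[\mathscr O(-1)]$ doubles $\theta$. Hence $\theta$ modulo $2^{p+1}$ is well defined on $G_0(C^\circ)$. Since $\theta(B_1)=0$, relation \eqref{7p3p2} gives $\theta(S_1)\equiv0\pmod{2^{p+1}}$.

On the other hand, write $(1-s)^{-2p}=P_0(s^2)+sP_1(s^2)$. The Hilbert series of $S_1$ is $P_0+P_1$. Substituting $s=\sqrt{-1}$ gives
\[
P_0(-1)+\sqrt{-1}\,P_1(-1)=\bigl(\sqrt{-1}/2\bigr)^p .
\]
So $P_0(-1)+P_1(-1)=\pm2^{-p}$ and $\theta(S_1)=\pm2^p$. This is a contradiction.
\end{proof}

\begin{remark}\label{7p4}
Let $N(p)$ be the least integer such that $\CH^j(X_\vp)$ is elementary for all $j\le p$ and all nondefective forms $\vp$ of dimension $\ge N(p)$ in characteristic 2. For $p\ge1$ we have proved
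\[
4^p<N(p)\le2^{2^{2p+6}}.
\]
We do not know the true order of growth. The second exponential arises because Proposition\;\ref{4p2} requires the products $Z_I$ to be regular. To arrange this we used exponentially many 2-independent coefficients, whereas a quasi-Pfister form of dimension $n$ has only $\log_2n$ of them.
\end{remark}

\appendix

\section{Milnor operations in characteristic two}

Here we prove Proposition\;\ref{3p3} by the specialization method of Annala and Elmanto. The motives of Eilenberg--MacLane spaces at the characteristic have recently been determined in \cite{BH26}, but we do not need that computation.

\medskip

\newpara\label{Ap1} Let $\HH_B$ denote the pullback to a base $B$ of Spitzweck's mod 2 motivic cohomology spectrum over $\Z$. Over a field it is the usual spectrum. Let $\mathcal O=\Z_2[2^{1/2^\infty}]$, let $E$ be its fraction field, and let $j:\Spec E\to\Spec\mathcal O$ be the inclusion. We use the following results.

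\begin{enumerate}
\item[(a)] (\cite[\S\S\,2--3]{AE25}) The unit $\HH_{\mathcal O}\to j_*\HH_E$ is an equivalence.
\item[(b)] (\cite[\S\S\,6, 12, 13]{Voe03a}, \cite{HKO17}) Over $E$ there are Milnor operations $Q_i$, given by morphisms of spectra. They satisfy the identity of Proposition\;\ref{3p3} (1) up to a multiple of $\{-1\}\in H^{1,1}(E)$. On the complement $B_N$ of the zero section in $\mathscr O_{\PP^N}(-2)$ there is a class $u$ of bidegree $(1,1)$ with $Q_i(u)=h^{2^i}$.
\item[(c)] (\cite[\S\,3]{Voe10}; see also \cite[\S\,3]{HKO17}) Over $E$, the mod 2 motive of the Eilenberg--MacLane space $K(\Z/2(c),2c)$ is a direct sum of shifted Tate motives. For an embedding $E\subseteq\mathbb C$, the realization of this space is $K(\Z/2,2c)$, and $Q_i$ realizes to the topological Milnor operation.
\item[(d)] (\cite[Lemma\;16, Thms.\;18 and 21]{Hoy21}) The forgetful functor from framed motivic spaces to motivic spaces commutes with arbitrary base change. Framed motivic spectra are equivalent to motivic spectra, and the framed suspension spectrum of the constant sheaf $\Z$ is Spitzweck's spectrum.
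\item[(e)] (\cite[Thm.\;3.5.14]{EHKSY21}) Over a perfect field, the framed suspension spectrum functor is fully faithful on grouplike framed motivic spaces.
\end{enumerate}

\begin{proof}[Proof of Proposition\;\ref{3p3}]
By (a), we have $H^{*,*}(T)=H^{*,*}(T_E)$ for every $T\in\SH(\mathcal O)$. Restriction to the closed point therefore defines a natural multiplicative map
\[
\mathrm{sp}:H^{*,*}(T_E)\lra H^{*,*}(T_{\F_2}).
\]
For $T=\one$ it kills every homogeneous class of bidegree other than $(0,0)$, since $H^{*,*}(\F_2)=\Z/2$. Taking $T=\HH_{\mathcal O}$, we extend $Q_i$ to $\mathcal O$ and define $Q_i$ over $\F_2$ by restriction. Then $\mathrm{sp}$ commutes with $Q_i$.

Assertion (1) follows from (b) with $T=\HH_{\mathcal O}\wedge\HH_{\mathcal O}$. For (2), we specialize the class $u$ on $B_N$. The equation of the quadric trivializes $\mathscr O(-2)$ over $U$, so it gives a morphism $U\to B_N$ over $\PP^N$. We pull back $u$ along this morphism.

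For (3), put $c=b+1$ and $m=2c+1=2b+3$. After suspending $\mathscr Y$ by the motivic sphere $S^{2b+2-a,1}$, we may assume that the class has bidegree $(2c,c)$. It is enough to treat the universal class of this bidegree.

Consider the framed motivic space $S^{2c,c}\otimes\Z/2$ over $\mathcal O$, where $\Z/2$ is the cofiber of multiplication by 2 on the constant sheaf $\Z$. It is grouplike, and by (d) its suspension spectrum is $\Sigma^{2c,c}\HH_{\mathcal O}$. Its underlying pointed motivic space $\mathscr K$ thus carries a class $\iota\in\widetilde H^{2c,c}(\mathscr K)$. By (d) and (e), over each of the perfect fields $E$ and $\F_2$ the pair $(\mathscr K,\iota)$ becomes $K(\Z/2(c),2c)$ with its universal class.

By (c) we can write
\[
Q_m\cdots Q_1(\iota_E)=\sum_\alpha\lambda_\alpha e_\alpha,\qquad\lambda_\alpha\in H^{*,*}(E),
\]
where the classes $e_\alpha$ correspond to the Tate summands of the reduced motive. They realize to a basis of $\widetilde H^*(K(\Z/2,2c),\Z/2)$. This cohomology is finite in each degree, so the sum is finite.

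In topology, $Q_m\cdots Q_1$ is the Milnor basis element $\mathrm{Sq}(0,1,\dots,1)$ with $m$ entries equal to 1. It has excess $m>2c$, so it kills all classes of degree $2c$. Consequently every coefficient $\lambda_\alpha$ of bidegree $(0,0)$ is zero. All the other coefficients are killed by $\mathrm{sp}$. Hence $Q_m\cdots Q_1(\iota_{\F_2})=0$.
\end{proof}

\end{document}
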